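\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{corol}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Oo}{\mathcal{O}}

\begin{document}
\title[Moment derivatives as averages of dilations]{Moment derivatives as averages of dilations and summability for moment partial differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a sequence of moments $m$, the quotients $m(j+n)/m(j)$ are shown to be the moments of a complex measure carried by an arbitrarily thin bounded sector. The $n$-th moment derivative of a function is therefore an average of dilations of its $n$-th Taylor remainder. This gives short proofs of the two main theorems of Lastra, Michalik and Suwi\'nska on the growth of moment derivatives and on the summability of formal solutions of moment partial differential equations with a variable coefficient. The proofs work directly with asymptotic expansions and use no Borel or Laplace transform.
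\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

This note gives simpler proofs of the two main results of A. Lastra, S. Michalik and M. Suwi\'nska in~\cite{LMS}, on moment derivatives and moment partial differential equations in the complex domain. We deduce both from a single property of sequences of moments.

W. Balser and M. Yoshino~\cite{BY} attached to a sequence of moments $m=(m(j))_{j\ge0}$ the operator $\partial_{m,z}$ whose powers are
\begin{equation}\label{ederiv}
\partial_{m,z}^n\Big(\sum_{j\ge0}g_jz^j\Big)=\sum_{j\ge0}\frac{m(j+n)}{m(j)}\,g_{j+n}z^j .
\end{equation}
For $m(j)=j!$ this is ordinary differentiation. In general the operator is given only through Taylor coefficients, and the difficulty is to show that it respects analytic continuation and asymptotic expansions. S. Michalik (\cite{M}, Proposition 3) represented it near the origin by a double integral. The underlying summability theory was carried over to strongly regular sequences in~\cite{sanz,LMaS}.

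In that setting, Theorem 3 of~\cite{LMS} (Theorem~\ref{teo1} below) extends the integral representation to the union of a disc and an infinite sector, and bounds all the moment derivatives there. Theorem 4 of~\cite{LMS} (Theorem~\ref{teo2} below) concerns the equation
$$\big(\partial_{m_1,t}^{k}-a(z)\partial_{m_2,z}^{p}\big)u=\hat f,\qquad a(0)\ne0 .$$
It says that the formal solution $\hat u$ of the Cauchy problem is summable in $t$ exactly when $\hat f$ and the traces $\partial^j_{m_2,z}\hat u(t,0)$, $0\le j<p$, are summable. For ordinary derivatives, criteria of this kind are due to W. Balser and M. Loday-Richaud~\cite{BL} and P. Remy~\cite{remy}.

In~\cite{LMS} the first theorem is proved by estimating the double integral on each of the four pieces of a path that depends on $z$. To reach the second, the first is applied in the Borel plane. This requires the theorem of~\cite{jkls} that a product of sequences of moments is again such a sequence. The estimates are then brought back by a Laplace transform, and the sum of the solution is identified by Borel--Laplace inversion. The later paper~\cite{LMS2} takes the resulting stability of summable series as a tool, and~\cite{LMS3} extends it to multisums, again by deforming and splitting a path. We know of no other proof in this generality.

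Our proofs rest on the formula
\begin{equation}\label{eintro}
\partial_{m,z}^ng(z)=\int (R_ng)(xz)\,d\mu_n(x),\qquad R_ng(z)=z^{-n}\Big(g(z)-\sum_{j<n}g_jz^j\Big).
\end{equation}
Here $\mu_n$ is a measure of total variation at most $C^{n+1}m(n)$, carried by a thin bounded sector around the positive axis and independent of $g$ and $z$ (Lemma~\ref{lema2}). Bounds for $R_ng$ thus pass at once to $\partial_{m,z}^ng$. The right-hand side also makes sense when $g$ is defined only in a sector, and an asymptotic expansion is nothing but a family of bounds for the functions $R_ng$. So there is no need to visit the Borel plane, and the product theorem, the Laplace estimates and the inversion step all disappear.

Several ingredients are borrowed. Writing a coefficient multiplier as a superposition of dilations goes back to Hadamard~\cite{H}; see~\cite{LM} for a modern account. The integral in Lemma~\ref{lema1} is a rescaling of the inner integral of~\cite{M,LMS}, and the idea of turning its ray towards the sector where the kernel $E$ decays comes from~\cite{LMS}. In a related vein, K. Ichinobe and S. Michalik~\cite{IM} characterize the multipliers preserving $k$-summability by analytic continuation of generating series. The Neumann series in Section~\ref{secapp} follows~\cite{BL,remy,LMS}, and estimate (\ref{eJ}) is an operator form of Lemma 5 of~\cite{LMS}. What we add is formula (\ref{eintro}), with a bound uniform in $n$, and its direct use on asymptotic expansions.

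Section~\ref{secnot} fixes the notation. Section~\ref{secmom} states the standard facts that we use, constructs the measures $\mu_n$ and proves Theorem~\ref{teo1}. Section~\ref{secapp} contains the proof of Theorem~\ref{teo2}.

\section{Notation}\label{secnot}

We put $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$, and $D(0,r)$ is the open disc of radius $r$ about the origin. On the Riemann surface of the logarithm we consider the sectors
$$S_d(\theta)=\{z:|\arg z-d|<\theta/2\},\qquad S_d(\theta;\sigma)=\{z\in S_d(\theta):|z|<\sigma\}.$$
Those of opening less than $2\pi$ are also regarded as subsets of $\C$. A function on $\hat S_d(\theta;r)=S_d(\theta)\cup D(0,r)$ is a pair of functions, on the sector and on the disc, which agree on $S_d(\theta;r)$. The symbol $\int_0^{\infty(\tau)}$ denotes integration along the ray of argument $\tau$.

The letter $\EE$ denotes a complex Banach space, and $\Oo(U,\EE)$ the space of holomorphic maps from $U$ to $\EE$. When a function $g$ is paired with a series $\hat g=\sum_jg_jz^j\in\EE[[z]]$, its remainders $R_ng$ are defined as in (\ref{eintro}). If $g$ is holomorphic at the origin, then $\hat g$ is its Taylor series.

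We write $a_n\preceq b_n$ if $a_n\le C^{n+1}b_n$ for all $n$, and $a_{n,l}\preceq b_{n,l}$ if $a_{n,l}\le C^{n+l+1}b_{n,l}$ for all $n,l$. The constant $C\ge1$ may depend on fixed data, such as sequences and sectors, but not on the indices or on the variables that range over those sectors.

\section{Moment differentiation and generalized summability}\label{secmom}

\subsection{Strongly regular sequences and their kernels}

A sequence $\MM=(M_j)_{j\ge0}$ of positive numbers with $M_0=1$ is \emph{strongly regular}~\cite{thilliez} if it satisfies the following conditions:
\begin{itemize}
\item[$(lc)$] $M_j^2\le M_{j-1}M_{j+1}$ for $j\ge1$;
\item[$(mg)$] $M_{j+l}\preceq M_jM_l$;
\item[$(snq)$] $\sum_{l\ge j}M_l/((l+1)M_{l+1})\le AM_j/M_{j+1}$ for some $A>0$ and all $j$.
\end{itemize}
The first two conditions give, for fixed $k,p\in\N$,
\begin{equation}\label{epowers}
M_1^q\le M_q,\qquad M_q^p\le M_{pq},\qquad M_{kq}\preceq M_q^k\qquad(q\in\N_0).
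\end{equation}
Positive powers of $\MM$ are strongly regular (\cite{thilliez}, Lemma 1.3.4). The function $M(t)=\sup_j\log(t^j/M_j)$, with $M(0)=0$, is nonnegative and nondecreasing. The index $\omega(\MM)\in(0,\infty)$ is the reciprocal of $\limsup_{t\to\infty}\log M(t)/\log t$.

Let $\omega=\omega(\MM)<2$. A \emph{sequence of moments} $m$ of index $\omega$ comes from a pair $e,E$ of kernel functions for $\MM$-summability. We list only the parts of the definition (see~\cite{LMaS,LMS}) that we need.
\begin{itemize}
\item[(K1)] The function $e$ is holomorphic in $S_0(\pi\omega)$, and $e(\zeta t)/t$ is integrable at $t=0^+$, locally uniformly in $\zeta\in S_0(\pi\omega)$. For each $\vartheta<\pi\omega$ there are $c_0,\kappa>0$ with $|e(s)|\le c_0\exp(-M(|s|/\kappa))$ in $S_0(\vartheta)$.
\item[(K2)] One has $m(j)=\int_0^\infty s^{j-1}e(s)\,ds>0$, and $E(y)=\sum_{j\ge0}y^j/m(j)$ is entire.
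\item[(K3)] There is $\beta>0$ such that, for each $\vartheta<(2-\omega)\pi$, the function $\max(1,|y|^{\beta})|E(y)|$ is bounded in $S_\pi(\vartheta)$. Decreasing $\beta$, we assume $\beta\le1/2$.
\end{itemize}
Such a sequence satisfies $m(j)\preceq M_j\preceq m(j)$, as well as $(lc)$ and $(mg)$ (\cite{sanzproc}, Proposition 6.5 and Remark 6.6). Indices $\omega\ge2$ are covered in the remark after Lemma~\ref{lema2}.

\subsection{Function spaces and summable series}

Let $\tilde\MM$ be a second strongly regular sequence, with associated function $\tilde M$.

\begin{defin}
A function $\varphi\in\Oo(\hat S_d(\theta;r),\EE)$ belongs to $\Oo^{\tilde\MM}(\hat S_d(\theta;r),\EE)$ if, whenever $\theta'<\theta$ and $r'<r$, there are $A,B>0$ with $\|\varphi(z)\|\le A\exp(\tilde M(B|z|))$ in $\hat S_d(\theta';r')$.
\end{defin}

\begin{defin}\label{defsum}
A series $\hat g\in\EE[[t]]$ is \emph{$\tilde\MM$-summable along $d\in\R$} if there are $\theta>\pi\omega(\tilde\MM)$, $\sigma>0$ and $g\in\Oo(S_d(\theta;\sigma),\EE)$ such that
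\begin{equation}\label{easym}
\|R_lg(t)\|\preceq\tilde M_l,\qquad t\in S_d(\theta;\sigma),\quad l\in\N_0 .
\end{equation}
\end{defin}

This is the definition of~\cite{LMaS}. By Watson's lemma (\cite{sanz}, Corollary 4.12), any two such functions $g$ agree on their common sector, and $g$ is called the \emph{sum} of $\hat g$. The definition adopted in~\cite{LMS} asks, for $\tilde\MM$ admitting a nonzero proximate order, that the formal Borel transform of $\hat g$ converge and extend to an element of some $\Oo^{\tilde\MM}(\hat S_d(\theta;r),\EE)$. The two definitions are equivalent (\cite{sanzproc}, Theorem 6.18). We use this fact only to match the terminology of~\cite{LMS} and in the example at the end.

It is clear from (\ref{easym}) that summation is linear. It is also clear that a bounded linear map between Banach spaces, applied to the coefficients, preserves summability and commutes with summation.

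\subsection{Moment derivatives as averages}

We begin with the generating function of the quotients in (\ref{ederiv}),
$$K_n(y)=\sum_{j\ge0}\frac{m(j+n)}{m(j)}\,y^j,\qquad n\in\N_0 .$$

\begin{lemma}\label{lema1}
Let $m$ be a sequence of moments of index $\omega<2$, and let $0<\varepsilon\le1$. There is $\delta\in(0,1)$ such that every $K_n$ converges in $D(0,\delta)$ and extends holomorphically to $\Omega=D(0,\delta)\cup S_\pi(2\pi-\varepsilon)$, with
\begin{equation}\label{eKbound}
|K_n(y)|\preceq m(n)\min(1,|y|^{-\beta}),\qquad y\in\Omega .
\end{equation}
For each $y\in\Omega$ there is $\tau$ with $|\tau|<\pi\omega/2$ and
\begin{equation}\label{eKint}
K_n(y)=\int_0^{\infty(\tau)}s^{n-1}e(s)E(ys)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda=\pi-\varepsilon/2$ and $V=S_\pi((2-\omega)\lambda)$, and let $\tau$ range over $|\tau|<\omega\lambda/2$. The sectors $e^{-i\tau}V$ then cover exactly $S_\pi(2\lambda)=S_\pi(2\pi-\varepsilon)$.

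By (K1), the function $\zeta\mapsto\int_0^\infty(\zeta t)^le(\zeta t)\,dt/t$ is holomorphic in $S_0(\pi\omega)$. It equals $m(l)$ for $\zeta>0$, so $\int_0^{\infty(\tau)}s^{l-1}e(s)\,ds=m(l)$ for all $l\in\N_0$. Moreover, (K1) gives both $|e(s)|\le c_0$ and $|e(s)|\le c_0M_{l+1}(\kappa/|s|)^{l+1}$ on these rays. We use the first bound for $|s|\le1$ and the second for $|s|\ge1$. For $l\ge1$ this yields, uniformly in $\tau$,
\begin{equation}\label{ebasic}
\int_0^{\infty(\tau)}|s|^{l-1}\max(1,|s|^{-\beta})\,|e(s)|\,|ds|\le c_0\big(2+\kappa^{l+1}M_{l+1}\big)\preceq m(l).
\end{equation}

Let $I_{n,\tau}(y)$ be the integral in (\ref{eKint}). Expand $E$ in its power series. By (\ref{ebasic}) and $(mg)$, the $j$-th term has absolute integral at most $C^{j+n+1}m(n)|y|^j$ if $j+n\ge1$, and it is integrable by (K1) if $j=n=0$. So for $|y|<\delta:=1/(2C)$ we may integrate term by term. We obtain $I_{n,\tau}=K_n$ in $D(0,\delta)$, and (\ref{eKbound}) holds there for $n\ge1$.

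If $y\in e^{-i\tau}V$ and $\arg s=\tau$, then $ys\in V$. By (K3),
$$|E(ys)|\le c_1\min(1,|ys|^{-\beta})\le c_1\min(1,|y|^{-\beta})\max(1,|s|^{-\beta})$$
for some constant $c_1$. Hence $I_{n,\tau}$ is holomorphic in $e^{-i\tau}V$, and by (\ref{ebasic}) it satisfies (\ref{eKbound}) there for $n\ge1$.

The domains $D(0,\delta)\cup e^{-i\tau}V$ are star-shaped about $0$, so their pairwise intersections are connected. The functions $I_{n,\tau}$ agree near $0$, and therefore define one holomorphic function on $\Omega$. Finally, (\ref{eKbound}) holds for $n=0$ because $K_0(y)=1/(1-y)$ and $1\notin\overline\Omega$.
\end{proof}

\begin{lemma}\label{lema2}
Let $m$ be a sequence of moments and $0<\varepsilon\le1$. There are $c>1$ and complex measures $\mu_n$ on $\Delta=\{x:0<|x|\le c,\ |\arg x|\le\varepsilon\}$ such that
\begin{equation}\label{emu}
\int x^j\,d\mu_n(x)=\frac{m(j+n)}{m(j)}\quad(j,n\in\N_0),\qquad |\mu_n|(\Delta)\preceq m(n).
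\end{equation}
\end{lemma}

\begin{proof}
Take $c=2/\delta$. Then $1/x\in\Omega$ for every $x\ne0$ outside the interior of $\Delta$, and $|K_n(1/x)|\preceq m(n)|x|^\beta$ for such $x$. On the positively oriented boundary $\gamma$ of $\Delta$ define
\begin{equation}\label{edefmu}
d\mu_n(x)=\frac1{2\pi i}K_n(1/x)\,\frac{dx}{x}.
\end{equation}
Since $|x|^{\beta-1}$ is integrable on $\gamma$, the bound for the total variation follows. In $\int_\gamma x^j\,d\mu_n$ we may replace $\gamma$ by the circle $|x|=c$. This is Cauchy's theorem in $D(0,c)\setminus\Delta$, where small arcs about $0$ contribute nothing in the limit because the integrand is $O(|x|^{\beta-1})$. The integral over the circle is the $j$-th Taylor coefficient of $K_n$.
\end{proof}

\textbf{Remark:} Sequences of moments of index at least $2$ are obtained by ramification (\cite{balser}, Section 5.6; \cite{LMaS}, Section 3). They have the form $m(j)=\tilde m(\nu j)$, where $\nu\in\N$ and $\tilde m$ has index less than $2$. Lemma~\ref{lema2} holds for them too: construct the measures $\tilde\mu_n$ for $\tilde m$ and $\varepsilon/\nu$, and let $\mu_n$ be the image of $\tilde\mu_{\nu n}$ under $x\mapsto x^\nu$. Apart from formula (\ref{erep}), which involves the kernels themselves, everything below uses only (\ref{emu}), $(lc)$ and $(mg)$, and so holds for every index.

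\vspace{0.3cm}

The next statement is Theorem 3 of~\cite{LMS}.

\begin{theo}\label{teo1}
Let $m$ be a sequence of moments with kernel functions $e,E$ and index $\omega$. Let $\tilde\MM$ be strongly regular and $\varphi\in\Oo^{\tilde\MM}(\hat S_d(\theta;r),\EE)$, where $d\in\R$ and $\theta,r>0$. There is $\tilde r\in(0,r)$ such that, for every $0<\theta_1<\theta$, all the derivatives $\partial^n_{m,z}\varphi$ extend holomorphically to $\hat S_d(\theta_1;\tilde r)$ and have the following properties in that set.
\begin{enumerate}
\item For any $0<r_1<r$ there is a deformation $\Gamma_z$ of the circle $|w|=r_1$ such that
\begin{equation}\label{erep}
\partial_{m,z}^n\varphi(z)=\frac1{2\pi i}\oint_{\Gamma_z}\varphi(w)\int_0^{\infty(\tau)}\xi^nE(z\xi)\frac{e(w\xi)}{w\xi}\,d\xi\,dw,
\end{equation}
for suitable directions $\tau$ with $|\tau+\arg w|<\pi\omega/2$.
\item There are $C_1,C_2,C_3>0$, independent of $n$ and $z$, such that
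\begin{equation}\label{eest}
\|\partial_{m,z}^n\varphi(z)\|\le C_1C_2^n\,m(n)\exp\big(\tilde M(C_3|z|)\big).
\end{equation}
\end{enumerate}
\end{theo}

\begin{proof}
We prove (\ref{eest}) first. Put $\rho=r/2$ and $L=\max_{|w|\le\rho}\|\varphi(w)\|$. The Taylor coefficients of $\varphi$ satisfy $\|\varphi_j\|\le L\rho^{-j}$, so
$$\|R_n\varphi(w)\|\le\rho^{-n}\big(\|\varphi(w)\|+nL\big)\qquad\hbox{for }|w|\ge\rho .$$
By the maximum principle, $\|R_n\varphi(w)\|\le\rho^{-n}(n+1)L$ for $|w|\le\rho$. Hence for every $\theta_2<\theta$ there is $B>0$ with
\begin{equation}\label{erem}
\|R_n\varphi(w)\|\preceq\exp\big(\tilde M(B|w|)\big),\qquad w\in\hat S_d(\theta_2;\rho).
\end{equation}
Now take $\varepsilon$, $c$, $\Delta$ and $\mu_n$ as in Lemma~\ref{lema2}. For $|z|<\rho/c$, integrating the Taylor series of $R_n\varphi$ term by term and comparing with (\ref{ederiv}) gives
\begin{equation}\label{eaverage}
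\partial_{m,z}^n\varphi(z)=\int(R_n\varphi)(xz)\,d\mu_n(x).
\end{equation}
We use this formula twice. With $\varepsilon=1$ it holds in a disc $D(0,\tilde r)$, where $\tilde r=\rho/c$ does not depend on $\theta_1$. With $\varepsilon$ so small that $\theta_2:=\theta_1+2\varepsilon<\theta$, its right-hand side is holomorphic in $S_d(\theta_1)$, and so continues $\partial^n_{m,z}\varphi$ to that sector. In both cases (\ref{emu}) and (\ref{erem}) bound the integral by $C^{n+1}m(n)\exp(\tilde M(Bc|z|))$. This proves (\ref{eest}).

Formula (\ref{erep}) is a rewriting of (\ref{eaverage}). Let $z\ne0$, let $\Delta$ be the sector used above for $z$, and let $\Gamma_z$ be the boundary of $D(0,r_1)\cup z\Delta$. Insert (\ref{edefmu}) in (\ref{eaverage}) and put $w=xz$. Applying Cauchy's theorem in $D(0,r_1)\setminus z\Delta$, as in Lemma~\ref{lema2}, we get
$$\partial_{m,z}^n\varphi(z)=\frac1{2\pi i}\oint_{\Gamma_z}R_n\varphi(w)\,K_n(z/w)\,\frac{dw}{w}
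=\frac1{2\pi i}\oint_{\Gamma_z}\varphi(w)\,\frac{K_n(z/w)}{w^{n+1}}\,dw .$$
The second equality holds because, for $j<n$, the function $w^{j-n-1}K_n(z/w)$ is holomorphic on and outside $\Gamma_z$ and is $O(|w|^{-2})$ at infinity. For $z=0$ the last integral, taken over $|w|=r_1$, equals $\varphi_nm(n)/m(0)=\partial^n_{m,z}\varphi(0)$ as well. Finally, the substitution $s=w\xi$ in (\ref{eKint}) identifies $w^{-n-1}K_n(z/w)$ with the inner integral of (\ref{erep}).
\end{proof}

The same average acts on functions that are defined only in a sector.

\begin{prop}\label{prop1}
Let $m$ be a sequence of moments and $\tilde\MM$ a strongly regular sequence. Suppose that $g\in\Oo(S_d(\theta;\sigma),\EE)$ and $\hat g\in\EE[[t]]$ satisfy \textup{(\ref{easym})}, and let $0<\theta'<\theta$. There are $\sigma'>0$ and functions $g^{[n]}\in\Oo(S_d(\theta';\sigma'),\EE)$ whose remainders with respect to $\partial_{m,t}^n\hat g$ satisfy
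\begin{equation}\label{euniform}
\|R_lg^{[n]}(t)\|\preceq m(n)\tilde M_n\tilde M_l,\qquad t\in S_d(\theta';\sigma'),\quad n,l\in\N_0 .
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma~\ref{lema2} with $\theta'+2\varepsilon\le\theta$, and put $\sigma'=\sigma/c$. The function
$$g^{[n]}(t)=\int(R_ng)(xt)\,d\mu_n(x)$$
is holomorphic in $S_d(\theta';\sigma')$. Integrate the identity
$$(R_ng)(xt)=\sum_{j<l}g_{j+n}x^jt^j+x^lt^l(R_{n+l}g)(xt)$$
against $\mu_n$. By (\ref{emu}), the finite sum becomes the sum of the first $l$ terms of $\partial^n_{m,t}\hat g$. Therefore
$$\|R_lg^{[n]}(t)\|=\Big\|\int x^l(R_{n+l}g)(xt)\,d\mu_n(x)\Big\|\preceq m(n)\tilde M_{n+l}\preceq m(n)\tilde M_n\tilde M_l.\qedhere$$
\end{proof}

Choosing $\pi\omega(\tilde\MM)<\theta'<\theta$ we obtain the following result (compare Corollary 1 and Proposition 2 of~\cite{LMS}).

\begin{corol}\label{coro1}
If $\hat g$ is $\tilde\MM$-summable along $d$, then so is every $\partial^n_{m,t}\hat g$. Its sum is $g^{[n]}$, and $\|g^{[n]}(t)\|\preceq m(n)\tilde M_n$ in $S_d(\theta';\sigma')$.
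\end{corol}

As in~\cite{LMS}, the moment derivative $\partial_{m,t}^ng$ of the sum of $\hat g$ is defined to be the sum of $\partial^n_{m,t}\hat g$.

\section{Application: formal solutions of moment partial differential equations}\label{secapp}

Let $\MM$ be a strongly regular sequence, and let $m_1,m_2$ be sequences of moments of orders $s_1,s_2>0$ with respect to $\MM$, which means that $m_i(n)\preceq M_n^{s_i}\preceq m_i(n)$. Let $k,p\in\N$ satisfy $s_2p>s_1k$, and put
$$\overline\MM=(\overline M_n)_{n\ge0},\qquad \overline M_n=M_n^{s_2p/k-s_1}.$$
Let $a,\varphi_0,\ldots,\varphi_{k-1}$ be holomorphic near $z=0$, with $a(0)\ne0$, and let $\hat f\in\C[[t,z]]$. The Cauchy problem
\begin{equation}\label{epral}
\left\{\begin{array}{l}
\big(\partial_{m_1,t}^k-a(z)\partial_{m_2,z}^p\big)u(t,z)=\hat f(t,z),\\[2pt]
\partial_{m_1,t}^ju(0,z)=\varphi_j(z),\qquad j=0,\ldots,k-1,
\end{array}\right.
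\end{equation}
has exactly one solution $\hat u\in\C[[t,z]]$. Indeed, the initial data fix the coefficients of $t^0,\ldots,t^{k-1}$, and the equation determines the coefficient of $t^{n+k}$ from that of $t^n$.

Let $\EE_\rho$ be the Banach algebra of series $h=\sum_jh_jz^j$ with $\|h\|_\rho=\sum_j|h_j|\rho^j<\infty$. We call an element of $\C[[t,z]]$ summable if it is summable in $\EE_\rho[[t]]$ for some $\rho>0$, and hence for all smaller $\rho$. The radius is likewise allowed to shrink in the proof given in~\cite{LMS}, and the last remark below shows that this is necessary. The next statement is Theorem 4 of~\cite{LMS}, without the assumption $k<p$ made there.

\begin{theo}\label{teo2}
Under these hypotheses, the following are equivalent for every $d\in\R$:
\begin{enumerate}
\item[(i)] $\hat u$ is $\overline\MM$-summable along $d$;
\item[(ii)] $\hat f$ and the series $\partial_{m_2,z}^j\hat u(t,0)$, $j=0,\ldots,p-1$, are $\overline\MM$-summable along $d$.
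\end{enumerate}
When they hold, the sum of $\hat u$ solves \textup{(\ref{epral})} with $\hat f$ replaced by its sum.
\end{theo}

\begin{proof}
(i)$\Rightarrow$(ii). By $(mg)$ we have $m_2(j+1)/m_2(j)\le C^{j+1}$, so $\partial_{m_2,z}$ is bounded from $\EE_\rho$ to $\EE_{\rho/C}$. Evaluation at $z=0$ and, for small $\rho$, multiplication by $a$ are bounded on $\EE_\rho$. These three operations therefore preserve summability and commute with summation. So does $\partial_{m_1,t}$, by Corollary~\ref{coro1}. This gives (ii), and shows that the sums of $\hat u$ and $\hat f$ satisfy the equation. For $j<k$, the sum of $\partial^j_{m_1,t}\hat u$ tends to the constant term $\varphi_j$ as $t\to0$, so the initial conditions hold as well.

\vspace{0.3cm}
(ii)$\Rightarrow$(i). Define operators in the variable $z$ by
$$\partial_{m_2,z}^{-p}z^j=\frac{m_2(j)}{m_2(j+p)}z^{j+p},\qquad Jh=\partial_{m_2,z}^{-p}(h/a).$$
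The part of $\hat u$ of degree less than $p$ in $z$ is
$$\hat\psi=\sum_{j<p}\frac{m_2(0)}{m_2(j)}\,\partial^j_{m_2,z}\hat u(t,0)\,z^j .$$
Applying $J$ to the equation gives $\hat u=\hat g+J\partial^k_{m_1,t}\hat u$, where $\hat g=\hat\psi-J\hat f$. The operator $J$ commutes with $\partial_{m_1,t}$ and raises the order in $z$ by $p$. Iterating, we find
\begin{equation}\label{eneumann}
\hat u=\sum_{q\ge0}\hat u_q,\qquad \hat u_q=J^q\partial_{m_1,t}^{kq}\hat g,
\end{equation}
where each monomial receives only finitely many contributions.

Fix $\rho_0$ such that $1/a\in\EE_{\rho_0}$ and $\hat f$ is summable in $\EE_{\rho_0}[[t]]$. Put $B=\|1/a\|_{\rho_0}$ and let $\rho\le\rho_0$. By $(lc)$, the quotient $m_2(j)/m_2(j+p)$ is nonincreasing in $j$. So if $z^j$ divides $h$, then $z^{j+p}$ divides $Jh$ and
$$\|Jh\|_\rho\le B\rho^p\frac{m_2(j)}{m_2(j+p)}\|h\|_\rho .$$
Using this for $j=0,p,\ldots,(q-1)p$ we obtain, for every $h\in\EE_{\rho_0}$,
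\begin{equation}\label{eJ}
\|J^qh\|_\rho\le(B\rho^p)^q\frac{m_2(0)}{m_2(pq)}\|h\|_{\rho_0}.
\end{equation}
In particular $J$ is bounded on $\EE_{\rho_0}$, so by (ii) the series $\hat g$ is summable in $\EE_{\rho_0}[[t]]$.

Proposition~\ref{prop1} now provides functions $g^{[n]}$ satisfying (\ref{euniform}), with $m=m_1$ and $\tilde\MM=\overline\MM$, on a single sector $T=S_d(\theta';\sigma')$ with $\theta'>\pi\omega(\overline\MM)$. The choice of $\overline\MM$ and (\ref{epowers}) give
\begin{equation}\label{ebalance}
m_1(kq)\overline M_{kq}\preceq M_{kq}^{s_2p/k}\preceq M_q^{s_2p}\le M_{pq}^{s_2}\preceq m_2(pq).
\end{equation}
Put $u_q=J^qg^{[kq]}$, and take its remainders with respect to $\hat u_q$. By (\ref{euniform}), (\ref{eJ}) and (\ref{ebalance}) there is $A>0$, independent of $q,l\in\N_0$, $t\in T$ and $\rho\le\rho_0$, such that $\|R_lu_q(t)\|_\rho\le A^{q+l+1}\rho^{pq}\,\overline M_l$. Choose $\rho$ with $A\rho^p\le1/2$. Then
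\begin{equation}\label{egeom}
\|R_lu_q(t)\|_\rho\le2^{-q}A^{l+1}\overline M_l,\qquad t\in T .
\end{equation}

The case $l=0$ shows that $u=\sum_qu_q$ converges uniformly on $T$, so $u\in\Oo(T,\EE_\rho)$. The coefficient of $t^l$ in $\hat u_q$ is $\lim_{t\to0}R_lu_q(t)$, and so obeys the bound (\ref{egeom}). Hence the sum over $q$ of these coefficients converges in $\EE_\rho$, and by (\ref{eneumann}) it is the coefficient of $t^l$ in $\hat u$. It follows that the remainders of $u$ with respect to $\hat u$ are $R_lu=\sum_qR_lu_q$. Thus $\|R_lu(t)\|_\rho\le2A^{l+1}\overline M_l$ on $T$, which is (i).
\end{proof}

\textbf{Remark:} For $m(j)=j!$ one has $K_n(y)=n!\,(1-y)^{-n-1}$, and (\ref{erep}) is Cauchy's formula for the $n$-th derivative. Lemma~\ref{lema2} is thus a substitute, for general sequences of moments, for the Cauchy estimates that are available in the classical case.

\vspace{0.3cm}

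\textbf{Remark:} The disc in the variable $z$ cannot be prescribed in advance. Consider the heat equation $\partial_tu=\partial_z^2u$ with $u(0,z)=1/(z_0-z)$ and $z_0=2+i/2$. The data are holomorphic on the closed unit disc, and $\overline\MM=(n!)_{n\ge0}$. The formal solution and its Borel transform are
$$\hat u=\sum_{n\ge0}\frac{(2n)!}{n!}\frac{t^n}{(z_0-z)^{2n+1}},\qquad
\sum_{n\ge0}\binom{2n}{n}\frac{t^n}{(z_0-z)^{2n+1}}=\big((z_0-z)^2-4t\big)^{-1/2}.$$
Since $z_0^2$ is not a positive real number, (ii) holds for $d=0$. At $z=i/2$, however, the Borel transform is singular at $t=1$. So $\hat u$ is not summable along $0$ in $\EE_1[[t]]$, although it is in $\EE_\rho[[t]]$ for small $\rho$.

\end{document}
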